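# Almost All Boolean Functions Have Fast Algebraic Immunity at Least $n-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean function $f$ of $n$ variables is exposed to a fast algebraic attack when some nonzero $g$ of small degree has a product $fg$ of moderate degree. A dimension count always gives such a $g$ with $\deg g+\deg(fg)\le n$. This paper shows that, for all but a vanishing fraction of functions $f$, no nonzero $g$ of degree at most $n/2-1$ brings this sum below $n-1$. The same holds for balanced functions. Consequently, the fast algebraic immunity of a random function is at least $n-1$ with high probability, and it equals $n-1$ when neither $n$ nor $n-1$ is a power of two. The lower bound available before was about $n/2$. The proof combines an area theorem with sharp threshold inequalities and with a gap in the Fourier spectrum of the relevant events.

**Index Terms:** algebraic immunity, Boolean functions, EXIT functions, fast algebraic attacks, Reed–Muller codes, sharp thresholds.

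## I. Introduction

Ever since Courtois and Meier attacked stream ciphers by solving low-degree equations [1], designers have had to control the low-degree multiples of the Boolean functions they use. The *algebraic immunity* $\mathrm{AI}(f)$ measures resistance to the original attack [2]. The fast algebraic attack of Courtois [3] needs less, namely a nonzero $g$ of small degree for which $fg$ has moderate degree. The *fast algebraic immunity* $\mathrm{FAI}(f)$ measures resistance to this attack [4]. For a function of $n$ variables it never exceeds $n$.

We determine how well a typical function resists. Our main result is the following, where the zero function has degree $-\infty$.

**Theorem.** *There is a constant $c>0$ such that the following holds for all large $n$. Let $f$ be uniformly distributed over all Boolean functions of $n$ variables, or over all balanced ones. With probability at least $1-\exp(-c\sqrt n\log n)$, every nonzero $g$ with $\deg g\le n/2-1$ satisfies*
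$$\deg g+\deg(fg)\ge n-1 .$$
*On this event $\mathrm{FAI}(f)\ge n-1$, with equality if neither $n$ nor $n-1$ is a power of two.*

The corresponding question for algebraic immunity has a long history. Meier, Pasalic, and Carlet gave the first linear lower bound for random functions [2]. Carlet and Gaborit gave evidence that random functions are essentially optimal [5], and Didier proved $\mathrm{AI}(f)\ge(1-o(1))n/2$ for almost all balanced $f$ [6]. This is a question about Reed–Muller codes on the erasure channel, where the gap to capacity is now known very precisely [7].

Fast algebraic immunity is less well understood. Liu, Zhang, and Lin found a parity obstruction to perfect immunity unless $n$ or $n-1$ is a power of two [8]. They also proved that the Carlet–Feng functions [9] are essentially optimal. Mesnager and Tang described fast algebraic immunity in terms of punctured Reed–Muller codes and their duals [10]. For random functions, we know of no earlier lower bound beyond $\mathrm{FAI}(f)\ge \mathrm{AI}(f)+1$, which is about half the true value.

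Our proof bounds the probability that some solution $g$ is nonzero at one given point. One ingredient is the combination of the area theorem for extrinsic information transfer (EXIT) functions [11] with a sharp threshold forced by symmetry, due to Kumar and Pfister [12] and to Kudekar, Mondelli, Şaşoğlu, and Urbanke [13]. The use of the Bourgain–Kalai theorem [14] in this argument is from [12]. Anthony recently applied it to the threshold degree of random functions [15]. We pass from one point to all points by counting low-weight codewords, as in [16].

These methods do not apply directly. The condition on $g$ is not monotone in $f$, and the surplus of equations over unknowns can be an exponentially small fraction of $2^n$. For $\deg g$ very near $n/2$, we compare the problem with an erasure problem of twice the length. For the other degrees, we use the fact that the solutions are unchanged when a low-degree polynomial is added to $f$.

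Section II sets up the problem and reduces it to a bound at one point. Section III proves that bound, and Section IV derives the main theorem. Section V gives a version with explicit constants and describes what remains open.

## II. Preliminaries

We use the following notation.

- $N=2^n$. A Boolean function is a map $\mathbb F_2^n\to\mathbb F_2$, and $|f|$ is the size of its support. It is *balanced* if $|f|=N/2$.
- $\langle f,g\rangle=\sum_x f(x)g(x)\in\mathbb F_2$, and $\delta_y$ is the indicator of the point $y$.
- The support of a linear space of functions is the union of the supports of its members. Its size is at least the dimension of the space.
- $P_r$ is the Reed–Muller code of functions of degree at most $r$. It has dimension $D(n,r)=\sum_{i\le r}\binom ni$, minimum weight $2^{n-r}$, and dual $P_{n-r-1}$. It is invariant under invertible affine changes of variables [17].
- For a real function $\phi$ of $f$ and a set $S\subseteq\mathbb F_2^n$, we write $\hat\phi(S)=\mathbb E_f\big[\phi(f)(-1)^{\sum_{x\in S}f(x)}\big]$.
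- A *$p$-random* set contains each element independently with probability $p$.
- The letters $c$ and $C$ denote positive absolute constants that may change between lines. Logarithms are natural unless a base is shown, and $n$ is sufficiently large.

Until Section IV, a random $f$ is uniform over all Boolean functions.

### A. Fast Algebraic Immunity

**Definition 1.** An *annihilator* of $f$ is a nonzero $g$ with $fg=0$. The least degree of an annihilator of $f$ or of $f+1$ is $\mathrm{AI}(f)$, and
$$\mathrm{FAI}(f)=\min\Big\{2\,\mathrm{AI}(f),\ \min_{1\le \deg g<\mathrm{AI}(f)}\big(\deg g+\deg (fg)\big)\Big\}.$$

For an integer $0\le e\le n/2-1$, put
$$d=n-e-2,\qquad m=n-2e-1,\qquad \gamma=\frac1N\binom n{e+1}.$$
Thus $d\ge e$ and $m\ge1$.

**Definition 2.** The two kernels of the pairing $(g,h)\mapsto\langle fg,h\rangle$ on $P_e\times P_{e+1}$ are
$$V_e(f)=\{g\in P_e:\langle fg,h\rangle=0\text{ for all }h\in P_{e+1}\},$$
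$$W_e(f)=\{h\in P_{e+1}:\langle fg,h\rangle=0\text{ for all }g\in P_e\}.$$
We call $f$ *nondegenerate* if $V_e(f)=0$ for all $0\le e\le n/2-1$.

Since $P_{e+1}^\perp=P_d$, the space $V_e(f)$ consists of the $g\in P_e$ with $\deg(fg)\le n-e-2$. Nondegeneracy is therefore the property asserted in the main theorem.

**Proposition 3.** *If $f$ is nondegenerate, then $\mathrm{AI}(f)\ge\lfloor n/2\rfloor$ and $\mathrm{FAI}(f)\ge n-1$.*

*Proof.* If $g\in P_e$ annihilates $f$ or $f+1$, then $fg\in\{0,g\}\subseteq P_d$, so $g\in V_e(f)$. This gives the first claim, and hence $2\,\mathrm{AI}(f)\ge n-1$.

Now let $1\le\deg g<\mathrm{AI}(f)$. If $\deg g\le n/2-1$, nondegeneracy gives $\deg g+\deg(fg)\ge n-1$. Otherwise, note that $fg$ is nonzero and annihilates $f+1$. Then $\deg(fg)\ge\mathrm{AI}(f)>\deg g\ge(n-1)/2$. ∎

### B. The EXIT Function of the Kernel

We use the area theorem [11] in the following form.

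**Proposition 4.** *Let $\mathcal C$ be a binary linear code. For a set $\Lambda$ of coordinates, let $\nu(\Lambda)$ be the dimension of the subcode vanishing on $\Lambda$. For $p$-random $\Lambda$, let $\theta_i(p)$ be the probability that some codeword vanishes on $\Lambda\setminus\{i\}$ and not at $i$. Then*
$$-\frac{d}{dp}\,\mathbb E\,\nu(\Lambda)=\sum_i\theta_i(p),\qquad \sum_i\int_0^1\theta_i(p)\,dp=\dim\mathcal C .$$

*Proof.* The difference $\nu(\Lambda\setminus\{i\})-\nu(\Lambda\cup\{i\})$ is the indicator of the event defining $\theta_i$. Differentiate with respect to the inclusion probability of each coordinate and sum. Integration gives the second identity. ∎

Fix $e$, and write $V$ and $W$ for the two kernels. For $T\subseteq\mathbb F_2^n$, let $W_T$ be the space of members of $W$ that vanish on $T$.

**Definition 5.** With $T$ a $\tau$-random set independent of $f$, let
$$\sigma=\Pr(0\in\operatorname{supp}V),\qquad z(\tau)=\Pr\big(0\notin\operatorname{supp}W_{T\setminus\{0\}}\big).$$

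The function $z$ is a nondecreasing polynomial. By translation invariance, any other point could replace $0$ in both definitions.

**Proposition 6.** *For $0\le\tau\le1$, the following hold.*

a) $\sigma\le z(0)$.

b) $1-z(\tau)\ge\gamma-\tau$.

c) $N\tau\, z(0)\le \mathbb E\big[\dim W_T+|T|-\gamma N\big]$.

*Proof.* For a), suppose that $g\in V_e(f)$ and $g(0)=1$. Every $h\in W_e(f+\delta_0)$ satisfies
$$0=\langle (f+\delta_0)g,h\rangle=h(0).$$
Thus $0\notin\operatorname{supp}W_e(f+\delta_0)$. The claim follows because $f+\delta_0$ is uniform.

Let $\omega(\tau)=\mathbb E\dim W_T$. Applying Proposition 4 to $W$ and averaging over $f$ gives $\omega'=-N(1-z)$. Also, $\dim W\ge D(n,e+1)-D(n,e)=\gamma N$. Since $\omega(1)=0$,
$$(\gamma-\tau)N\le\omega(\tau)=N\int_\tau^1(1-z)\le N(1-z(\tau)),$$
which is b). The right side of c) equals $\omega(0)-\gamma N+N\int_0^\tau z$, and this is at least $N\tau z(0)$. ∎

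### C. A Gap in the Fourier Spectrum

**Proposition 7.** *The spaces $V$ and $W$ are unchanged when a member of $P_{m-1}$ is added to $f$. Consequently, if $\phi(f)$ depends only on $V$ and $W$, then $\hat\phi(S)=0$ whenever $0<|S|<2^m$.*

*Proof.* We have $\langle fg,h\rangle=\langle f,gh\rangle$, and $gh\in P_{2e+1}=P_{m-1}^\perp$. This gives the first claim. The Fourier transform of a function invariant under translation by $P_{m-1}$ is supported on $P_{m-1}^\perp$. The minimum weight of that code is $2^m$. ∎

### D. From One Point to the Whole Kernel

**Proposition 8.** *Let $\ell_0=\lceil20\sqrt{n\log n}\,\rceil$. For every $0\le e\le n/2-1$,*
$$\Pr(V\neq0)\le 2^{\ell_0}\sigma+2^{-n}.$$

*Proof.* Appendix A shows that, except with probability $2^{-n}$, every nonzero member of $V$ has weight greater than $2^{-\ell_0}N$. Since $\mathbb E|\operatorname{supp}V|=\sigma N$, Markov's inequality completes the proof. ∎

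## III. Sharp Thresholds for the Kernel

In view of Proposition 8, the following estimate is what we need.

**Theorem 9.** *For every $0\le e\le n/2-1$, we have $\sigma\le\exp(-c\sqrt n\log n)$.*

It follows from Propositions 12, 14, and 15, which treat the ranges $m\le n^{1/4}$, $n^{1/4}<m\le n^{3/5}$, and $m>n^{3/5}$, respectively. In the first two ranges, Stirling's formula gives
$$\gamma=(1+o(1))\sqrt{\frac{2}{\pi n}}\,\exp\Big(-\frac{(m-1)^2}{2n}\Big).\tag{1}$$

### A. Degrees Nearest to $n/2$

For a permutation group $G$ on a finite set $\Omega$, let $\varphi(t)$ be the least logarithm of the size of the $G$-orbit of a $t$-element subset. Put $a(G)=\sup\{\varphi(t):\varphi(t)>t^{3/2}\}$.

**Theorem 10** (Bourgain–Kalai [14, Theorem 1]). *Suppose that $G$ is transitive. Let $\mu(p)$ be the probability that a $p$-random subset of $\Omega$ lies in a given increasing $G$-invariant family. For $1/4\le p\le3/4$,*
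$$\mu'(p)\ge c\,a(G)\,\mu(p)(1-\mu(p)).$$

The next lemma puts the argument of [12] in the form we need.

**Lemma 11.** *Let $J$ have one or two elements, and let $\Omega=(\mathbb F_2^n\setminus\{0\})\times J$. Let $\theta(p)$ be the probability of a decreasing family of subsets of $\Omega$ that is invariant under $G=\mathrm{GL}(n,\mathbb F_2)\times\mathrm{Sym}(J)$. Suppose that $\int_0^1\theta\le\alpha$ and $1/4\le\alpha<\alpha+\varepsilon\le3/4$. Then*
$$\theta(\alpha+\varepsilon)\le\frac2\varepsilon\exp(-c\,\varepsilon\, n\log n).$$

*Proof.* Take $t=\lceil\sqrt n\,\rceil$. The first components of any $t$ elements of $\Omega$ span a subspace of dimension $r$, where $\log_2(t/2)\le r\le t$. The group is transitive on subspaces of dimension $r$, and there are at least $2^{r(n-r)}$ of them. Hence $\varphi(t)\ge cn\log n>t^{3/2}$, so $a(G)\ge cn\log n$.

Monotonicity gives $(\alpha+\varepsilon/2)\,\theta(\alpha+\varepsilon/2)\le\alpha$. Therefore $\theta/(1-\theta)\le2/\varepsilon$ at $\alpha+\varepsilon/2$. By Theorem 10, applied to the complementary family, $\log(\theta/(1-\theta))$ decreases at rate at least $cn\log n$ on $[\alpha+\varepsilon/2,\alpha+\varepsilon]$. ∎

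**Proposition 12.** *If $m\le n^{1/4}$, then $\sigma\le\exp(-c\sqrt n\log n)$.*

*Proof.* By (1), $\gamma=\Theta(n^{-1/2})$. Consider the code
$$\mathcal C=\{(u,v)\in P_d\times P_d:\ u+v\in P_e\}.$$
Its coordinates are indexed by $\mathbb F_2^n\times\{0,1\}$, with $(x,0)$ carrying $u(x)$ and $(x,1)$ carrying $v(x)$. Its dimension is $D(n,d)+D(n,e)=(1-\gamma)N$. Define $\nu$ for this code as in Proposition 4.

We first express $W_T$ in terms of $\mathcal C$. Put $\Lambda(f,T)=\{(x,f(x)):x\notin T\}$. At $(x,f(x))$, the word $(u,v)$ takes the value $u(x)+f(x)(u+v)(x)$. The projection of $\mathcal C$ onto $\Lambda(f,T)$ is thus the restriction of $P_d+fP_e$ to the complement of $T$. The dual of that restriction is $W_T$, so the projection has dimension $N-|T|-\dim W_T$. Hence
$$\nu(\Lambda(f,T))=\dim W_T+|T|-\gamma N.\tag{2}$$

Next we pass to independent coordinates. Take $\tau=\gamma/4$ and $p=(1-\tau)/2$, and let $\Lambda$ be a $p$-random set of coordinates. At a point $x$, consider the four possibilities that neither coordinate is included, only the first, only the second, or both. Their probabilities are $(1-2p,p,p,0)$ for $\Lambda(f,T)$. For $\Lambda$, they are this vector plus $p^2(1,-1,-1,1)$. Because rank is submodular, $\nu$ is supermodular. Changing the law at one point at a time therefore cannot decrease $\mathbb E\,\nu$. By (2) and Proposition 6,
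$$N\tau\sigma\le\mathbb E\,\nu(\Lambda(f,T))\le\mathbb E\,\nu(\Lambda).\tag{3}$$

To bound $\nu(\Lambda)$, apply the map $(u,v)\mapsto u+v$ to the subcode vanishing on $\Lambda$. We treat its image and its kernel separately.

For the image, let $B_{10}$ be the event that some codeword with $(u(0),v(0))=(1,0)$ vanishes on $\Lambda\setminus\{(0,0),(0,1)\}$. Define $B_{01}$ likewise, and let $B=B_{10}\cap B_{01}$. The event $B$ is decreasing. It is invariant under linear changes of variables and under the exchange of $u$ and $v$.

By translation invariance, each of the $2N$ functions $\theta_i$ in Proposition 4 is at least $\Pr(B)$, at every value of the parameter. The integral of $\Pr(B)$ is therefore at most $\alpha=(1-\gamma)/2$. Since $p=\alpha+3\gamma/8$, Lemma 11 gives
$$\Pr(B)\le\exp(-c\sqrt n\log n).$$
The decreasing events $B_{10}$ and $B_{01}$ have equal probabilities. Harris's inequality bounds each by $\sqrt{\Pr(B)}$. If $0$ lies in the support of the image, then one of these two events occurs. The image thus has expected dimension at most $2N\sqrt{\Pr(B)}$.

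The kernel consists of the pairs $(u,u)$ in which $u\in P_d$ vanishes on a $q$-random set, where $q=1-(1-p)^2\ge0.7$. The rate of $P_d$ is $1/2+o(1)\le0.6$. Apply Proposition 4 to $P_d$, and then Lemma 11 with $|J|=1$, $\alpha=0.6$, and $\varepsilon=0.1$. This shows that a given point lies in the support of these functions $u$ with probability at most $\exp(-cn\log n)$. The kernel thus has expected dimension at most $N\exp(-cn\log n)$.

Substituting both bounds in (3) proves the claim. ∎

### B. Intermediate Degrees

In this range, Proposition 7 controls the fluctuations due to $f$. The following inequality controls those due to $T$.

**Theorem 13** (Talagrand [18, Theorem 1.5]). *Let $F$ be a real function of independent Bernoulli$(\tau)$ variables. Let $\Delta_yF=F-\mathbb E_yF$, where $\mathbb E_y$ averages over variable $y$. Then*
$$\operatorname{Var}F\le C\log\frac{2}{\tau(1-\tau)}\sum_y\frac{\|\Delta_yF\|_2^2}{1+\log\big(\|\Delta_yF\|_2/\|\Delta_yF\|_1\big)}.$$

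**Proposition 14.** *If $n^{1/4}<m\le n^{3/5}$, then $\sigma\le\exp(-cn^{4/5})$.*

*Proof.* By (1),
$$\log(1/\gamma)\le n^{1/5},\qquad 2^{-m}\le\gamma n^{-4/5}.\tag{4}$$
We may assume $z(0)>0$, by Proposition 6(a). We will show that, for $\gamma/4\le\tau\le\gamma/2$,
$$z'\ge c\,n^{4/5}\gamma^{-1}z(1-z).\tag{5}$$
This is immediate from (4) when $z'>\sqrt N$, so assume $z'\le\sqrt N$.

Let $T$ be a $\tau$-random set of nonzero points. Let $\phi(f,T)$ be the indicator of $0\notin\operatorname{supp}W_T$, and put $F(T)=\mathbb E_f\phi(f,T)$. Both are increasing in $T$, and
$$z(1-z)=\mathbb E_T\operatorname{Var}_f\phi+\operatorname{Var}_TF.\tag{6}$$
For $y\ne0$, let
$$D_y(T)=F(T\cup\{y\})-F(T\setminus\{y\})\in[0,1].$$
Then $z'=\sum_y\mathbb ED_y$. Since $\mathrm{GL}(n,\mathbb F_2)$ is transitive on nonzero points, every $\mathbb ED_y$ equals $\beta=z'/(N-1)$.

Consider the first term of (6). For fixed $T$, Proposition 7 gives
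$$\operatorname{Var}_f\phi\le2^{-m}\sum_S|S|\,\hat\phi(S)^2=\frac{2^{-m}}4\sum_y\Pr_f\big(\phi(f,T)\ne\phi(f+\delta_y,T)\big).$$
After averaging over $T$, the summand for $y=0$ is at most $2\min(z,1-z)\le4z(1-z)$.

For $y\neq0$, the space $W_{T\cup\{y\}}$ does not depend on $f(y)$. If the two values of $\phi$ differ, then $y\notin T$ and both values become $1$ when $y$ is added to $T$. So adding $y$ changes $\phi$ for one of $f$ and $f+\delta_y$, and the averaged summand is at most $2\beta$. Therefore
$$\mathbb E_T\operatorname{Var}_f\phi\le2^{-m}\big(z'+z(1-z)\big).\tag{7}$$

Now consider the second term of (6), which vanishes if $\beta=0$. Otherwise,
$$\|\Delta_yF\|_2^2=\tau(1-\tau)\|D_y\|_2^2,\qquad \frac{\|\Delta_yF\|_2}{\|\Delta_yF\|_1}\ge\frac{\|D_y\|_2}{\beta}\geq 1,\qquad \|D_y\|_2^2\le\beta .$$
If $\|D_y\|_2^2\le\beta^{3/2}$, the corresponding term in Theorem 13 is at most $\tau\beta^{3/2}$. If not, the ratio of norms is at least $\beta^{-1/4}$. In both cases the term is at most $4\tau\beta/\log(1/\beta)$. Our assumption $z'\le\sqrt N$ gives $\log(1/\beta)\ge n/4$. Together with (4), this yields
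$$\operatorname{Var}_TF\le C\,n^{1/5}\,\gamma\,z'/n.\tag{8}$$
Combining (4) and (6)–(8) proves (5).

By Proposition 6(b), $z/(1-z)\le2/\gamma$ at $\tau=\gamma/2$. Integrating (5) over $[\gamma/4,\gamma/2]$ gives
$$\sigma\le z(\gamma/4)\le(2/\gamma)\exp(-cn^{4/5}).$$
By (4), the factor $2/\gamma$ can be absorbed into the exponent. ∎

### C. Smaller Degrees

The last range needs no erasures. We show that, on the event in question, $f(0)$ can be recovered from the other values of $f$ on any hyperplane through $0$. Averaging a Fourier expansion over random subspaces is a device we take from Abbe and Sandon [19].

**Proposition 15.** *For every $0\le e\le n/2-1$, we have $\sigma\le2^{-m}$.*

*Proof.* Let $\phi(f)$ be the indicator of $0\in\operatorname{supp}V_e(f)$, and put $\psi(f)=(-1)^{f(0)}\phi(f)$. Let $H$ be the kernel of a linear functional on $\mathbb F_2^n$. Its indicator $1_H$ lies in $P_1$.

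Suppose that $\phi(f)=\phi(f')=1$ and that $f$ and $f'$ agree on $H\setminus\{0\}$. Choose $g\in V_e(f)$ and $g'\in V_e(f')$ with $g(0)=g'(0)=1$. Then
$$0=\langle fg,1_Hg'\rangle+\langle f'g',1_Hg\rangle=\sum_{x\in H}(f+f')(x)\,g(x)g'(x)=f(0)+f'(0).$$
Thus, once $f$ is fixed on $H\setminus\{0\}$, the function $\psi$ cannot take both signs. Its conditional expectation given these values therefore has $L^1$ norm $\sigma$. Comparing with the $L^2$ norm gives
$$\sigma^2\le\sum_{S\subseteq H\setminus\{0\}}\hat\psi(S)^2.$$

For $0\notin S$, we have $\hat\psi(S)=\hat\phi(S\cup\{0\})$. If this is nonzero, Proposition 7 gives $|S\cup\{0\}|\ge2^m$, so $S$ spans a subspace of dimension at least $m$. A uniformly random linear functional vanishes on such a set with probability at most $2^{-m}$. Averaging over the functional gives
$$\sigma^2\le2^{-m}\|\psi\|_2^2=2^{-m}\sigma .\qquad∎$$

## IV. Applications

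### A. Random Functions

**Theorem 16.** *A uniformly random Boolean function is nondegenerate with probability at least $1-\exp(-c\sqrt n\log n)$.*

*Proof.* Since $\ell_0=o(\sqrt n\log n)$, Proposition 8 and Theorem 9 give
$$\Pr(V_e(f)\ne0)\le\exp(-c\sqrt n\log n)$$
for each $e$. Sum over the at most $n/2$ values of $e$. ∎

### B. Balanced Functions

Balanced functions form a fraction of order $2^{-n/2}$ of all functions, so their case needs a separate argument.

**Theorem 17.** *A uniformly random balanced function is nondegenerate with probability at least $1-\exp(-c\sqrt n\log n)$.*

*Proof.* Let $f$ be uniform over all functions, and let $\mathcal B$ be the event that it is balanced. Then $(2N)^{-1/2}\le\Pr(\mathcal B)\le N^{-1/2}$.

Let $\mathcal E$ be the event that $V_e(f)\neq0$ for some $e$ with $m\ge2$. By Proposition 7, it is invariant under the addition of affine functions. Let $b(f)$ be the fraction of $a\in P_1$ for which $f+a$ is balanced. Then
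$$\Pr(\mathcal E\cap\mathcal B)=\mathbb E[1_{\mathcal E}\,b]\le\sqrt{\Pr(\mathcal E)\,\mathbb Eb^2}.$$

The moment $\mathbb Eb^2$ is the probability that $f$ and $f+a$ are both balanced, for a uniform $a\in P_1$. With probability $1/N$, the function $a$ is constant. Otherwise, $f$ must be balanced on each level set of $a$, which has probability at most $4/(\pi N)$. Hence $\mathbb Eb^2\le2/N$, and
$$\Pr(\mathcal E\mid\mathcal B)\le2\sqrt{\Pr(\mathcal E)}.$$

It remains to consider $m=1$, where $d=e$. If $g\in V_e(f)$ is nonzero, then $fg$ and $(f+1)g$ lie in $P_e$ and are not both zero. So $f$ or $f+1$ has an annihilator in $P_e$.

The event that $f$ has such an annihilator is decreasing in the support of $f$, and it implies $V_e(f)\ne0$. Since $\Pr(|f|\le N/2)\ge1/2$, its probability given $\mathcal B$ is at most $2\Pr(V_e(f)\ne0)$. The same bound holds for $f+1$. Theorem 16 now finishes the proof. ∎

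### C. The Exact Value

The matching upper bound is the parity obstruction of [8].

**Lemma 18.** *If $|f|+D(n,e)$ is odd, then some nonzero $g\in P_e$ has $\deg(fg)\le n-e-1$.*

*Proof.* See Appendix B.

**Corollary 19.** *If neither $n$ nor $n-1$ is a power of two, then every nondegenerate $f$ has $\mathrm{FAI}(f)=n-1$.*

*Proof.* We have $D(n,e)\equiv\binom{n-1}{e}\pmod 2$. By Lucas's theorem and the symmetry of binomial coefficients, both parities occur in the range $1\le e\le n/2-1$. Choose $e$ in this range so that Lemma 18 applies, and let $g$ be the function it provides.

Since $V_{e-1}(f)=0$, this $g$ has degree exactly $e$. Moreover, $e<\mathrm{AI}(f)$ by Proposition 3. Hence $\mathrm{FAI}(f)\le n-1$, and Proposition 3 gives equality. ∎

Theorems 16 and 17, Proposition 3, and Corollary 19 together prove the main theorem. Lemma 18 also shows that the result is sharp for each degree separately. For every $e$, at least half of all functions admit a nonzero $g\in P_e$ with $\deg(fg)\le n-e-1$.

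## V. Discussion

### A. Relation to Erasure Decoding

The case $m=1$ of Theorem 16 says that almost all functions of an even number of variables have algebraic immunity $n/2$. That case concerns a single Reed–Muller code on the erasure channel, and it also follows from the scaling results in [7].

For $m\ge2$, exactly one coordinate of $\mathcal C$ is observed at each point, so the erasures are dependent. Replacing them by independent erasures is harmless near the middle degree. It fails once the rate of $P_d$ exceeds $3/4$, because many words $(u,u)$ then survive. Propositions 14 and 15 avoid this replacement.

### B. A Bound with Explicit Constants

The main theorem is asymptotic. A weaker bound holds for every $n$, by the method that Pfister used for Reed–Muller codes in [20].

**Proposition 20.** *For $0\le k<n$, a uniformly random $f$ has $\mathrm{FAI}(f)\ge n-k$ except with probability at most $2^{(n-k+1)/2-2^k}$.*

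*Proof.* Fix $e$ with $2e<n-k$. Let $H$ be a subspace of codimension $k$. For $b\in\mathbb F_2$, let $E_b^H$ be the event that some $g\in P_e$ with $g(0)=1$ satisfies
$$\sum_{x\in H\setminus\{0\}}f(x)g(x)g'(x)=b\,g'(0)\qquad\text{for all }g'\in P_e.$$
Pairing a witness for $E_0^H$ with one for $E_1^H$ shows that these events are disjoint. Replacing $f$ by $f+1$ exchanges them, because $gg'$ sums to zero on $H$. So each has probability at most $1/2$.

If $g\in P_e$ has $g(0)=1$ and $\deg(fg)<n-e-k$, then $E^H_{f(0)}$ occurs for every $H$. Each nonzero point lies in at most a fraction $2^{-k}$ of these subspaces. Conditional on $f(0)$, Finner's inequality [21] bounds the probability of the intersection by $2^{-2^k}$.

A nonzero $g\in P_e$ has weight at least $2^{-e}N$. Hence a nonzero $g\in P_e$ with $\deg(fg)<n-e-k$ exists with probability at most $2^{e-2^k}$. Sum over $e$ and argue as in Proposition 3. ∎

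For example, a random function of $32$ variables has $\mathrm{FAI}(f)\ge27$ with probability at least $1-2^{-18}$.

### C. Remaining Cases

When $n$ or $n-1$ is a power of two, our results place $\mathrm{FAI}(f)$ in $\{n-1,n\}$ with high probability. They do not determine the probability of each value. That requires the joint rank distribution of the square pairings on $P_e\times P_e$. Our argument uses the surplus $\gamma N$ and does not reach these pairings.

## VI. Conclusion

Almost all Boolean functions, and almost all balanced ones, have fast algebraic immunity at least $n-1$. This is the largest possible value unless $n$ or $n-1$ is a power of two. The bound $\deg g+\deg(fg)\ge n-1$ holds simultaneously for all nonzero $g$ of degree at most $n/2-1$, with no loss in lower-order terms.

## Appendix A: Proof of Proposition 8

We show that, except with probability $2^{-n}$, the space $V$ has no nonzero member of weight at most $2^{n-\ell_0}$. For an integer $\ell\ge\ell_0$, let
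$$\mathcal G_\ell=\{g\in P_e:\ 2^{n-\ell-1}<|g|\le2^{n-\ell}\}.$$
This set is empty unless $\ell\le e$. Assume $\ell\le e$, and put $k=n-\ell-1$ and $b=e-\ell+2$.

First we bound the probability that a fixed $g\in\mathcal G_\ell$ lies in $V$. The restriction of $P_r$ to any set of at least $2^k$ points has dimension at least $D(k,r)$. This is a consequence of Wei's determination of the generalized Hamming weights of Reed–Muller codes [22]; see also [23]. The condition $g\in V$ says that $f$ is orthogonal to $gP_{e+1}$. Its probability is therefore at most $2^{-\rho}$, where $\rho=D(k,e+1)$.

Next we count $\mathcal G_\ell$ by the method of Kaufman, Lovett, and Porat [24]. Let $j=\ell-2$. For independent uniform $a_1,\dots,a_j\in\mathbb F_2^n$, consider the derivative
$$\tilde g(x)=\sum_{I\subseteq\{1,\dots,j\}}g\Big(x+\sum_{i\in I}a_i\Big).$$
For each $x$, we have $\tilde g(x)\neq g(x)$ with probability at most $(2^j-1)2^{-\ell}<1/4$. By Hoeffding's inequality and a union bound over $x$, the function $g$ is the pointwise majority of some $6n+1$ such derivatives.

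A derivative is zero if its directions are dependent. Otherwise, it is a function of degree at most $e-j=b$ on a quotient space of dimension $n-j=k+3$. Since $D(k+3,b)\le8D(k,b)$,
$$\log_2|\mathcal G_\ell|\le(6n+1)\big(n^2+8D(k,b)\big)\le63\,n^3D(k,b).$$

Finally, we compare the two exponents. Put $s=\lfloor\ell/4\rfloor$. Since $e\le n/2-1$, we have $b+s\le k/2-\ell/8$, and also $b+s\le e+1$. For $0\le i<b+s$,
$$\binom k{i+1}\Big/\binom ki=\frac{k-i}{i+1}\ge1+\frac{\ell}{4n}.$$
It follows that
$$\rho\ge D(k,b+s)\ge\Big(1+\frac\ell{4n}\Big)^{s}D(k,b)\ge\exp\Big(\frac{\ell^2}{40n}\Big)D(k,b)\ge n^{10}D(k,b).$$
The expected size of $V\cap\mathcal G_\ell$ is thus at most $2^{-\rho/2}\le2^{-n^{10}/2}$. Summing over $\ell$ proves the claim. ∎

## Appendix B: Proof of Lemma 18

Suppose that no such $g$ exists. Then the symmetric bilinear form $Q(g,g')=\langle fg,g'\rangle$ is nonsingular on $P_e$. Since $Q(g,g)=Q(g,1)$, the form is alternating on the hyperplane $U=\{g:Q(g,1)=0\}$.

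If $|f|$ is odd, then $Q(1,1)=1$ and $Q$ is nonsingular on $U$. If $|f|$ is even, then $1\in U$ and $Q$ is nonsingular on $U/\{0,1\}$. A nonsingular alternating form has even dimension. In the first case $D(n,e)-1$ is even, and in the second $D(n,e)-2$ is even. Either way, $|f|+D(n,e)$ is even, a contradiction. ∎
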